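\documentclass[onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,bm,booktabs,tikz}
\usepackage[noadjust]{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Gab}{\mathrm{Gab}}

\begin{document}

\title{Multiple Criss-Cross Deletion Correcting Codes: Optimal Redundancy with Efficient Encoders and Decoders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to an additive constant, the optimal redundancy of array codes that correct any fixed number of row and column deletions.
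A \emph{$(t_r,t_c)$-criss-cross deletion} removes $t_r$ rows and $t_c$ columns, at unknown positions, from a $q$-ary $n\times n$ array.
With $t=t_r+t_c$, Sun and Ge placed the optimal redundancy between $tn\log q+t\log n-O_{q,t}(1)$ and $tn\log q+2t\log n+O_{q,t}(1)$ bits.
They attained the lower bound for $(t_r,t_c)=(1,1)$ and asked whether it can be attained in general. We prove that it can.
\begin{itemize}
\item \emph{Optimal Redundancy:} For all fixed $q\geq 2$ and $t_r,t_c\geq 0$ with $t\geq 1$, the optimal redundancy is $tn\log q+t\log n+O_{q,t}(1)$.
\item \emph{One Explicit Code:} A single code of this redundancy corrects the deletion of any $t$ rows and columns, however they are divided between the two directions.
\item \emph{Efficient Encoders and Decoders:} The code is constructed, encoded and decoded in deterministic polynomial time, with an exponent independent of $q$ and $t$.
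\end{itemize}
\end{abstract}

\section{Introduction}

Codes whose codewords are arrays are used when errors affect whole rows and columns of a storage medium.
For erasures and substitutions of this kind, rank-metric codes give optimal solutions \cite{Gabidulin,Roth}.
Row and column \emph{deletions}, which have been studied in connection with QR codes and racetrack memories, are less well understood, because the decoder does not know where the surviving entries came from.

Even for sequences, the cost of correcting $t\geq 2$ deletions is unknown.
For binary codes of length $n$, Levenshtein \cite{Levenshtein} gave lower and upper bounds on the redundancy with leading terms $t\log n$ and $2t\log n$.
En Gad \cite{EnGad} recently lowered the second to $(2t-1)\log n$, and explicit codes now reach $2t\log n$ in the leading term \cite{Bui}.
Hypergraph matchings attain the sphere-packing bound when the length is fixed and the alphabet size tends to infinity \cite{Kong}.
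Arrays bring a further difficulty: a column deletion damages every row, and a row deletion damages every column.

For one row and one column deletion in a $q$-ary $n\times n$ array, Bitar et al.\ \cite{Bitar} proved the lower bound $2n\log q+2\log n-O_q(1)$.
After constructions in \cite{Bitar,Chee}, Sun and Ge \cite{SunGe} matched this bound up to a constant.
Liu et al.\ \cite{Liu} gave an explicit encoder whose redundancy is nearly optimal over large alphabets.
Li, Sun and Ge \cite{LiSunGe} then determined the optimal redundancy up to $o(1)$, and gave a linear-time encoder within a constant of it.
For $t_r$ row and $t_c$ column deletions, with $t=t_r+t_c$, Welter et al.\ \cite{Welter} improved a construction of Hagiwara \cite{Hagiwara} and obtained binary codes of redundancy $tn+O(t^2\log^2 n)$.
Sun and Ge \cite{SunGe} showed that the optimal redundancy lies between $tn\log q+t\log n-O_{q,t}(1)$ and $tn\log q+2t\log n+O_{q,t}(1)$, where the upper bound is non-constructive, and asked whether the lower bound is attainable.
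To our knowledge, $(1,1)$ was the only pair with $t\geq 2$ for which even the coefficient of $\log n$ was known.

In this paper we answer their question for all parameters.
For every fixed $q\geq 2$ and $t\geq 1$, we construct a code of redundancy
\[
tn\log q+t\log n+O_{q,t}(1)
\]
that corrects $(t_r,t_c)$-criss-cross deletions for all $t_r+t_c=t$ at once, with polynomial-time encoding and decoding (Theorem~\ref{thm:main}).
The code is therefore also optimal, up to a constant, in the model of \cite{Welter}, where only the sum $t$ is prescribed.
We do not determine the additive constant, and for $(1,1)$ the results of \cite{LiSunGe} remain sharper.

The factor of two in the earlier upper bound arises because the encoder must prepare for every deletion pattern.
An encoder that knew the pattern could simply describe it in $t\log n$ bits.
Our main tool, which we call a \emph{selector}, recovers part of this advantage.
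It is an optimal erasure code whose parity symbols also hide a large table.
One additional symbol lets the decoder read the table entry indexed by the erased coordinates.
The table is a function of other data, so once those data are recovered it can be subtracted, and the parity symbols serve their usual purpose.
Since $tn$ parity symbols are needed anyway, the table itself is free.
There is no room for one entry per deletion pattern, but we show that sums of entries from much smaller tables locate the deletions exactly.
Two further steps deal with the interaction of rows and columns:
\begin{itemize}
\item The locating data occupy $2t$ narrow tracks. A deletion that damages a track has only $O(\sqrt n)$ possible positions, and this saving pays for the lost track.
\item The data of rows and the data of columns lie in different quadrants. A linear code repairs everything else without paying for these data a second time.
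\end{itemize}

Several ingredients come from earlier work.
Locating the deletions and then applying a Gabidulin code is the strategy of \cite{Welter}, where fixed marker patterns are also used.
Identifying the missing rows and columns before their positions follows \cite{SunGe}, and we do it with the set reconciliation method of \cite{Minsky}.
Measuring positions by symbols that are not deleted is familiar from codes for repetition errors \cite{Dolecek}.
The selector is built on a polynomial remainder code \cite{Stone}, and the way it masks its table is related to piggybacking \cite{Rashmi} and coded caching \cite{MaddahAli}.

Section~\ref{sec:pre} fixes notation and collects standard tools, and Section~\ref{sec:bound} gives a short proof of the lower bound.
Section~\ref{sec:selector} constructs selectors.
Section~\ref{sec:records} uses them to solve a one-dimensional problem, and Section~\ref{sec:array} embeds the solution in an array.
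Section~\ref{sec:concl} lists the questions that remain.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

We write $[i:j]=\{i,\ldots,j\}$ and $\Sigma_q=[0:q-1]$. Logarithms are to base two unless a base is shown, and $0^0=1$.
For an array $\bm X$ and an index set $F$, the restrictions of row $i$ and of column $i$ to $F$ are $\bm X_{i,F}$ and $\bm X_{F,i}$.
Rows and columns are both called \emph{lines}, and are numbered by $[1:2n]$: row $i$ is line $i$, and column $i$ is line $n+i$.

The integers $q\geq 2$ and $t\geq 1$ are fixed, $n$ is sufficiently large in terms of them, and implied constants depend only on $q$ and $t$.
An algorithm is \emph{efficient} if it is deterministic and runs in time $O(n^c)$ for an absolute constant $c$.
We use Bertrand's postulate without comment.

\subsection{Error Models and Codes}

Let $t_r,t_c\geq 0$ and $t_r+t_c=t$.
For $\bm X\in\Sigma_q^{n\times n}$, let $\mathbb D_{t_r,t_c}(\bm X)$ be the set of arrays obtained from $\bm X$ by deleting $t_r$ rows and $t_c$ columns.
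A set $\mathcal C\subseteq\Sigma_q^{n\times n}$ is a \emph{$(t_r,t_c)$-criss-cross deletion correcting code} if the sets $\mathbb D_{t_r,t_c}(\bm X)$, $\bm X\in\mathcal C$, are pairwise disjoint.
Its \emph{redundancy} is $n^2\log q-\log|\mathcal C|$.
We denote the set of deleted lines by $D\subseteq[1:2n]$, so $|D|=t$, and call the other lines \emph{survivors}.

\subsection{Useful Tools}

The first tool is the parity-check map of a Gabidulin code.

\begin{lemma}[\cite{Gabidulin,Roth}]\label{lem:gab}
For every prime $p$ and every $N>t$, there is a linear map $\Gab:\F_p^{N\times N}\to\F_p^{tN}$ whose kernel contains no nonzero matrix of rank at most $t$.
\end{lemma}

Explicitly, one regards the columns as elements $z_1,\ldots,z_N$ of $\F_{p^N}$, fixes a basis $y_1,\ldots,y_N$ of this field, and outputs $\sum_j z_jy_j^{p^r}$ for $r\in[0:t-1]$.
The field can be constructed deterministically in time polynomial in $p$ and $N$ \cite{Shoup}.

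\begin{lemma}\label{lem:coset}
Let $H$ be a finite additive subgroup of a field, with $|H|>t$, and let $H'$ be a coset of $H$. Then $\sum_{y\in H'}y^r=0$ for $r\in[0:t-1]$.
\end{lemma}

\begin{proof}
By Lagrange interpolation on $H'$, the coefficient of $z^{|H|-1}$ in $z^r$ is $\sum_{y\in H'}y^r/\prod_{y'\in H'\setminus\{y\}}(y-y')$.
This coefficient is zero, and each denominator is the product of the nonzero elements of $H$.
\end{proof}

We also need the Reed--Solomon family of hash functions.
Put $m=6t(2t+1)$ and $M=t^2m$, and let $K$ be the least prime with $K^m>2n$. Then $M\leq K=O(n^{1/m})$.
If $b\in[1:2n]$ has base-$K$ digits $b_0,\ldots,b_{m-1}$, its \emph{colors} are
\[
\chi_\xi(b)=\sum_{l=0}^{m-1}b_l\xi^l \bmod K,\qquad \xi\in[1:M].
\]

\begin{lemma}\label{lem:color}
Given at most $t^2$ pairs of distinct elements of $[1:2n]$, there is a $\xi\in[1:M]$ such that $\chi_\xi(b)\neq\chi_\xi(b')$ for each given pair $\{b,b'\}$.
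\end{lemma}

\begin{proof}
Each pair excludes at most $m-1$ values of $\xi$, and $t^2(m-1)<M$.
\end{proof}

\section{Lower Bound on the Redundancy of \texorpdfstring{$(t_r,t_c)$}{(tr,tc)}-Criss-Cross Deletion Correcting Codes}\label{sec:bound}

Up to its constant term, the following bound is \cite[Theorem 1]{SunGe}.
We include a proof for completeness. It extends the argument given for $(1,1)$ in \cite{LiSunGe}.

\begin{theorem}\label{thm:lower}
Every $(t_r,t_c)$-criss-cross deletion correcting code $\mathcal C\subseteq\Sigma_q^{n\times n}$ has redundancy at least
\[
(tn-t_rt_c)\log q+t\log n-\log(t_r!\,t_c!)-o(1).
\]
\end{theorem}

\begin{proof}
Call an $(n-t_r)\times(n-t_c)$ array \emph{bad} if two of its rows, or two of its columns, have a common subsequence of length $n-3t$.
A union bound over the two lines and the positions of the subsequence in each shows that the fraction of bad arrays is at most $2n^{6t+2}q^{3t-n}=o(n^{-t})$.

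Suppose that two deletion patterns give the same output on $\bm X$. By symmetry, assume that their row sets differ.
Then some row of the output comes from two different rows of $\bm X$, and these have a common subsequence of length $n-t_c$.
Apply any pattern that spares both rows. The common subsequence loses at most $2t_c$ symbols, so the result is bad.

Thus each of the disjoint sets $\mathbb D_{t_r,t_c}(\bm X)$, $\bm X\in\mathcal C$, has size $\binom n{t_r}\binom n{t_c}$ or contains a bad array. Hence
\[
|\mathcal C|\leq q^{(n-t_r)(n-t_c)}\left(\binom n{t_r}^{-1}\binom n{t_c}^{-1}+o(n^{-t})\right),
\]
which is the stated bound.
\end{proof}

\section{Construction of Erasure Codes with Selectable Messages}\label{sec:selector}

This section constructs a code that corrects $u$ erasures and, at the cost of one extra symbol, delivers a message depending on which coordinates were erased.
The coordinates are called \emph{keys}. We first describe the messages that can be delivered.

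\begin{definition}\label{def:table}
Let $p$ be a prime and $\nu>u\geq 1$. Suppose that each key $b\in[1:\nu]$ is assigned a set $V(b)\subseteq[1:d]$ of \emph{labels}.
A \emph{table} is a function $T$ from the multisets of $u$ labels to $\F_p$.
Its \emph{value} at a set $A=\{b_1,\ldots,b_u\}$ of $u$ keys is
\[
T[A]=\sum_{\kappa_1\in V(b_1)}\cdots\sum_{\kappa_u\in V(b_u)}T(\{\kappa_1,\ldots,\kappa_u\}).
\]
\end{definition}

If every key has one label, then $T[A]$ is a single entry of the table.

Put $\theta=ud^u+1$ and $k=\theta^{u+1}$.
For a multiset $\mu$ of at most $u$ labels, let
\[
\eta(\mu)=\sum_{\kappa\in\mu}\sum_{r=0}^u\kappa^r\theta^r.
\]
The base-$\theta$ digits of $\eta(\mu)$ are the size and the first $u$ power sums of $\mu$.
Hence $\eta(\mu)<k$, and $\eta(\mu)$ determines $\mu$ by Newton's identities.

Let $\E$ be the smallest field of characteristic $p$ with more than $\nu k$ elements, so $|\E|\leq p\nu k$.
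Fix an $\F_p$-linear map $\psi:\E\to\F_p$ with $\psi(1)=1$.
Choose $\gamma_1,\ldots,\gamma_\nu\in\E$ in turn so that the monic polynomials
\[
P_b(z)=z^k+\sum_{\kappa\in V(b)}z^{k-\eta(\{\kappa\})}-\gamma_b,\qquad b\in[1:\nu],
\]
are pairwise coprime.
This is possible because $P_1\cdots P_{b-1}$ has fewer than $\nu k$ roots in an algebraic closure, and each root excludes at most one value of $\gamma_b$.
We identify polynomials of degree less than $k$ with vectors in $\E^k$, and write $\langle\cdot,\cdot\rangle$ for the dot product.

\begin{construction}[Selector]\label{con:selector}
Let $T$ be a table and let $\bm x=(\bm x_1,\ldots,\bm x_\nu)$, where $\bm x_b\in\E^k$ is the \emph{payload} of key $b$.
On the polynomials $f=\sum_l f_lz^l\in\E[z]$ of degree at most $uk$, define the linear functional
\[
\sigma(f)=\sum_{|\mu|=u}T(\mu)f_{uk-\eta(\mu)}+\sum_{b=1}^{\nu}\langle\bm x_b,\,f\bmod P_b\rangle .
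\]
The \emph{syndrome} and the \emph{extra symbol} of $(T,\bm x)$ are
\[
\Syn=\big(\sigma(1),\sigma(z),\ldots,\sigma(z^{uk-1})\big)\in\E^{uk},\qquad \Ext=\psi\big(\sigma(z^{uk})\big)\in\F_p .
\]
\end{construction}

\begin{theorem}\label{thm:selector}
For every set $A$ of $u$ keys, the following statements hold.
\begin{enumerate}
\item[(a)] Given $T$ and the payloads outside $A$, exactly one choice of the payloads in $A$ gives $\Syn=\bm 0$.
\item[(b)] If $\Syn=\bm 0$, then $T[A]$ can be computed from $A$, $\Ext$ and the payloads outside $A$, without knowledge of $T$.
\item[(c)] Let $b'\notin A$. Given $T$ and the payloads outside $A\cup\{b'\}$, the choices of the other payloads that give $\Syn=\bm 0$ and $\Ext=0$ form an affine space over $\F_p$ of size $|\E|^k/p$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the Chinese remainder theorem, $f\mapsto(f\bmod P_b)_{b\in A}$ is an isomorphism from the polynomials of degree less than $uk$ onto $(\E^k)^u$.
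So every linear functional on these polynomials has the form $\sum_{b\in A}\langle\bm x_b,f\bmod P_b\rangle$ for exactly one choice of $(\bm x_b)_{b\in A}$. This proves (a).

Now expand $P_A=\prod_{b\in A}P_b$.
A term that involves some $\gamma_b$ has degree at most $uk-k$.
Every other term arises by choosing at most one label from each $V(b)$, and equals $z^{uk-\eta(\mu)}$, where $\mu$ is the multiset of chosen labels.
Since $\eta$ is injective and less than $k$, for $|\mu|=u$ the coefficient of $z^{uk-\eta(\mu)}$ counts, modulo $p$, the ways to form $\mu$ by choosing one label from each $V(b)$.
The first sum in $\sigma(P_A)$ is therefore $T[A]$.

If $\Syn=\bm 0$, then $\sigma(z^{uk})=\sigma(P_A)$, because $P_A$ is monic of degree $uk$.
As $P_b$ divides $P_A$ for $b\in A$, we obtain
\begin{equation}\label{eq:ext}
\Ext=T[A]+\sum_{b\notin A}\psi\big(\langle\bm x_b,\,P_A\bmod P_b\rangle\big),
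\end{equation}
which proves (b).
Finally, $P_A\bmod P_{b'}\neq 0$, so the right side of (\ref{eq:ext}) is a non-constant $\F_p$-affine function of $\bm x_{b'}$.
Together with (a), this proves (c).
\end{proof}

\section{Construction of Codes for Sequences of Records}\label{sec:records}

In this section each line carries a short string, its \emph{record}, which is divided into $2t$ equal parts called \emph{tracks}.
There is also a \emph{header} of constant length, which the decoder always receives.
The next definition describes what else the decoder will be able to read from the array.

\begin{definition}\label{def:zones}
A \emph{zone system} is a partition of $[1:2n]$ into $J=O(1)$ intervals $Z_1,\ldots,Z_J$ of size at most $n$, called \emph{zones}, with the following structure.
\begin{itemize}
\item Each of $t+1$ distinguished lines $c_0,c_1,\ldots,c_t$ forms a zone by itself. We call $c_1,\ldots,c_t$ the \emph{check lines}. All other lines, including $c_0$, are \emph{ordinary}.
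\item Some zones are \emph{attached} to a track, each to only one. An attached zone has at most $\sqrt n$ lines.
\end{itemize}
A \emph{profile} is a vector $\bm\tau=(\tau_1,\ldots,\tau_J)$ of nonnegative integers with sum $t$. The profile of $D$ is given by $\tau_j=|D\cap Z_j|$.
A track is \emph{intact} for $\bm\tau$ if $\tau_j=0$ for all zones $Z_j$ attached to it.
\end{definition}

Fix a zone system. The decoder must find $D$ from its profile and the intact tracks, and must later restore the deleted records. It works in four steps.
\begin{itemize}
\item \emph{Identify the missing keys:} In each track the lines carry distinct names, which determine their keys. A checksum reveals the set of missing keys.
\item \emph{Collect the extra symbols:} Each intact track delivers $\frac12\log n+O(1)$ bits through a \emph{relay selector}. Together these bits spell the extra symbols needed in the next step.
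\item \emph{Locate the deletions:} The \emph{position selectors} of the first intact track reveal how many survivors precede each deleted line.
\item \emph{Restore the records:} \emph{Matching selectors} tell which missing key belongs to which deleted line. The tables can then be recomputed and the payloads decoded.
\end{itemize}

We now define these objects. All tracks have the same format, and we suppress the track from the notation.
Let $\ell=\lceil\log_q(4n^2)\rceil$.
Let $p_*$, $p_0$ and $p_j$, for $j\in[1:J]$, be the least primes exceeding $(J+1)q^\ell$, $2M\sqrt n$ and $M|Z_j|$, respectively.

\begin{definition}\label{def:names}
In each track, line $i$ has a \emph{name} $a_i\in\F_{p_*}=[0:p_*-1]$.
For an ordinary line $i\in Z_j$, put $\bar a_i=jq^\ell+a_i$.
The names are \emph{valid} if those of the ordinary lines are distinct and less than $q^\ell$, and
\begin{equation}\label{eq:names}
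a_{c_r}=\prod_{i\text{ ordinary}}(r-\bar a_i)\quad\text{in }\F_{p_*},\qquad r\in[1:t].
\end{equation}
If $a_i$ is the $l$-th smallest name in the zone of $i$, the \emph{key} $\pi(i)$ of line $i$ is the $l$-th smallest element of that zone.
Thus $\pi$ is a permutation of $[1:2n]$ that preserves every zone.
\end{definition}

Each track has the following selectors, where $b$ ranges over $[1:2n]$. The labels of each selector are numbered in any fixed way.
\begin{center}
\begin{tabular}{llllll}
\toprule
Selector & One for each & $p$ & $u$ & $\nu$ & Labels\\
\midrule
position & $(j,r)\in[1:J]\times[0:t-1]$ & $p_j$ & $t$ & $2n$ & $V(b)=\{(\xi,\chi_\xi(b)):\xi\in[1:M]\}$\\
matching & $(\xi,r,r')\in[1:M]\times[1:t]^2$ & $2$ & $2t$ & $4n$ & $V(b)=\{(0,\chi_\xi(b))\}$, $V(2n+b)=\{(1,\chi_\xi(b))\}$\\
relay & track & $p_0$ & $t$ & $2n$ & $V(b)=\{j\}$, where $b\in Z_j$\\
\bottomrule
\end{tabular}
\end{center}
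Every selector has its own payloads.
Line $i$ holds the payload of key $\pi(i)$ in each selector, and also the payload of key $2n+i$ in each matching selector.

\begin{definition}\label{def:tables}
The tables are as follows. All entries not specified are zero.
\begin{itemize}
\item \emph{Position selector $(j,r)$.} The entry at a multiset $\{(\xi,y_1),\ldots,(\xi,y_t)\}$, whose labels share the same $\xi$, is
\[
\sum_{i\in Z_j}\pi(i)^r\cdot\big|\{i'\in Z_j:\ i'<i,\ \chi_\xi(\pi(i'))\notin\{y_1,\ldots,y_t\}\}\big| \bmod p_j .
\]
\item \emph{Matching selector $(\xi,r,r')$.} The entry at $\{(0,y_1),\ldots,(0,y_t),(1,y_1'),\ldots,(1,y_t')\}$, where $y_1\leq\cdots\leq y_t$ and $y_1'\leq\cdots\leq y_t'$, is
\[
\big|\{i\in[1:2n]:\ \chi_\xi(\pi(i))=y_r,\ \chi_\xi(i)=y'_{r'}\}\big| \bmod 2 .
\]
\item \emph{Relay selectors.} A multiset of $t$ labels is a profile $\bm\tau$.
Let $e$ be the sum of $\tau_j$ over the attached zones, so at least $2t-e\geq t$ tracks are intact.
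The \emph{tag} of $\bm\tau$ is the list of extra symbols of the position selectors $(j,r)$ with $r<\tau_j$ in the first intact track.
In mixed radix, it is a nonnegative integer less than
\begin{equation}\label{eq:tag}
\prod_{j=1}^Jp_j^{\tau_j}\leq(2M)^t\,n^{t-e/2}\leq p_0^{2t-e}.
\end{equation}
Write it with $2t-e$ digits in base $p_0$.
The $l$-th digit is the entry at $\bm\tau$ in the relay table of the $l$-th intact track.
\end{itemize}
\end{definition}

These definitions are not circular.
The position and matching tables depend only on the names. The relay tables depend only on the names and the position payloads.

It remains to write names and payloads as $q$-ary strings.
Identify the alphabet $\Omega$ of each of them with $[0:|\Omega|-1]$, using base-$p$ coordinates for a payload.
Give it the \emph{width} $g=\ell$ for a name and $g=\lfloor\log_q|\Omega|\rfloor$ for a payload.
Then $q^g\leq|\Omega|=O(q^g)$, so a value consists of $g$ \emph{low} digits and $O(1)$ \emph{overflow} digits in base $q$.
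A value is \emph{short} if it is less than $q^g$.

\begin{construction}\label{con:records}
Choose names and payloads in all $2t$ tracks subject to the following constraints:
\begin{itemize}
\item the names in each track are valid;
\item every selector has $\Syn=\bm 0$, and every relay selector has $\Ext=0$;
\item all payloads of ordinary lines are short, except possibly the relay payloads of $c_0$.
\end{itemize}
The record of a line lists, track by track, the low digits of its name and payloads.
The header lists all overflow digits of $c_0,\ldots,c_t$ and the extra symbols of all matching selectors.
Let $\mathcal R$ be the set of all resulting tuples consisting of a header and $2n$ records.
\end{construction}

The extra symbols of the position selectors are neither constrained nor put in the header.
There are $O(1)$ selectors, so the header has constant length.
Every selector has $d=O(K)$ and $u\leq 2t$, and hence $k=O(K^{2t(2t+1)})=O(n^{1/3})$. The matching selectors also have $k\geq K$.
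So the length $w$ of a track and the length $W=2tw$ of a record satisfy
\begin{equation}\label{eq:width}
\log(2n)\leq w\leq W=O(n^{1/3}\log n).
\end{equation}

Below, the survivors are always presented in their original order, but without their line numbers.

\begin{lemma}\label{lem:keys}
Given the header, the profile of $D$, and one track of all survivors, one can compute the zone, name, key and payloads of each survivor in that track.
One can also compute the set $\pi(D)$ and the name that belongs to each key.
\end{lemma}

\begin{proof}
The profile gives the zone of each survivor.
In particular, it identifies the survivors among $c_0,\ldots,c_t$, whose overflow digits are in the header.
So all names and payloads of survivors are known.

Suppose that $t'$ ordinary lines are deleted. Then exactly $t'$ check lines survive.
The factors in (\ref{eq:names}) are nonzero, since $r<q^\ell\leq\bar a_i<p_*$.
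Dividing out those of the survivors gives $t'$ values of $\prod(z-\bar a_i)$, where the product is over the deleted ordinary lines.
This polynomial is monic of degree $t'$, so it is determined, and its roots give the missing ordinary names together with their zones.
Equation (\ref{eq:names}) then gives the names of all check lines.
We now know the set of names in each zone, and sorting these sets gives the correspondence between names and keys.
\end{proof}

\begin{theorem}\label{thm:records}
For every element of $\mathcal R$ and every set $D$ of $t$ lines, the following statements hold.
\begin{enumerate}
\item[(a)] The set $D$ can be computed from its profile, the header, and the intact tracks of the survivors.
\item[(b)] All records can be computed from $D$, the header, and the complete records of the survivors.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\bm\tau$ be the profile. Apply Lemma~\ref{lem:keys} in each intact track.
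Its relay selector has $\Ext=0$, so Theorem~\ref{thm:selector}(b) gives the value of the relay table at $\pi(D)$.
Since $\pi$ preserves zones, this value is the entry at $\bm\tau$.
We thus obtain all digits of the tag of $\bm\tau$.

Now work in the first intact track, and put $A=\pi(D)$. For a key $b$ and a line $i\in Z_j$, define
\[
\omega(b)=\big|\{\xi\in[1:M]:\chi_\xi(b)\notin\chi_\xi(A)\}\big|,\qquad
\lambda(i)=\sum_{i'\in Z_j,\ i'<i}\omega(\pi(i')).
\]
We have $\omega(b)=0$ for $b\in A$, and $1\leq\omega(b)\leq M$ for $b\notin A$ by Lemma~\ref{lem:color}.
Deleted lines contribute nothing to $\lambda$, so the decoder can compute $\lambda(i)$ for every survivor $i$.

Fix a zone $Z_j$. For $r\in[0:\tau_j-1]$, the tag contains the extra symbol of the position selector $(j,r)$.
Theorem~\ref{thm:selector}(b) therefore gives the value of its table at $A$, which by Definitions~\ref{def:table} and~\ref{def:tables} is
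\[
T[A]=\sum_{i\in Z_j}\pi(i)^r\lambda(i) \bmod p_j .
\]
After subtracting the terms of the survivors, we know
\[
\sum_{b\in A\cap Z_j}b^r\,\lambda(\pi^{-1}(b)) \bmod p_j,\qquad r\in[0:\tau_j-1].
\]
The $\tau_j$ known keys in $A\cap Z_j$ are distinct modulo $p_j$, because $Z_j$ is an interval of fewer than $p_j$ integers.
So this Vandermonde system has a unique solution.
As $0\leq\lambda(i)\leq M|Z_j|<p_j$, we obtain the integer $\lambda(i)$ for each deleted line $i\in Z_j$.

This integer is the total weight of the survivors that precede $i$ in $Z_j$.
The weights of the survivors are known and positive, so it determines how many survivors precede $i$ in $Z_j$.
These numbers, counted with multiplicity, determine $D\cap Z_j$.

(b) Fix a track. By Lemma~\ref{lem:keys} we know $\pi(D)$, and since $D$ is given we know $\pi(i)$ for each $i\notin D$.
By Lemma~\ref{lem:color}, some $\chi_\xi$ is injective both on $\pi(D)$ and on $D$.
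Let $y_1<\cdots<y_t$ and $y_1'<\cdots<y_t'$ be its values on these two sets.

In the matching selector $(\xi,r,r')$, the set of missing keys is $\pi(D)\cup(2n+D)$, and the extra symbol is in the header.
Theorem~\ref{thm:selector}(b) gives the parity of the number of lines $i$ with $\chi_\xi(\pi(i))=y_r$ and $\chi_\xi(i)=y'_{r'}$.
Subtracting the survivors tells us whether the deleted line of color $y'_{r'}$ has the missing key of color $y_r$.
Doing this for all $r,r'$ determines $\pi$ on $D$, and hence the name of every line.

After treating every track in this way, we can compute all position and matching tables.
Theorem~\ref{thm:selector}(a) then restores the missing position and matching payloads.
These give the extra symbols of all position selectors, and hence the relay tables.
A last application of Theorem~\ref{thm:selector}(a) restores the relay payloads.
\end{proof}

We count the elements of $\mathcal R$ by describing an encoder.

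\begin{lemma}\label{lem:count}
We have $|\mathcal R|\geq q^{(2n-t)W}/(2p_0)^{2t}=\Omega\big(q^{(2n-t)W}/n^t\big)$.
\end{lemma}

\begin{proof}
The header and the records determine all names and payloads, so it suffices to count the latter. We choose them in three rounds.
\begin{enumerate}
\item In each track, choose distinct short names for the $2n-t$ ordinary lines. Since $q^\ell\geq 4n^2$, there are
$\prod_{i=0}^{2n-t-1}(q^\ell-i)\geq\frac12q^{(2n-t)\ell}$ choices. Equation (\ref{eq:names}) gives the other names.
\item In each position or matching selector, choose arbitrary short payloads for the ordinary lines.
The check lines hold exactly $u$ payloads, which Theorem~\ref{thm:selector}(a) determines.
\item The relay tables are now fixed. In each relay selector, whose payloads have width $g$, choose arbitrary short payloads for the ordinary lines other than $c_0$.
Theorem~\ref{thm:selector}(c) leaves $|\E|^k/p_0\geq q^g/p_0$ choices for the payloads of $c_0,\ldots,c_t$.
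\end{enumerate}
Each track thus contributes a factor of at least $q^{(2n-t)w}/(2p_0)$. Finally, $p_0=O(\sqrt n)$.
\end{proof}

\begin{remark}\label{rmk:time}
All of these procedures are efficient.
The fields $\E$ and $\F_{p_*}$ have $O(n^3)$ elements, so the primes, the constants $\gamma_b$ and the roots in Lemma~\ref{lem:keys} can be found by exhaustive search.
Each table has at most $d^u=O(n^{1/3})$ entries, given by explicit formulas.
What remains is sorting, polynomial arithmetic and linear algebra.
In Lemma~\ref{lem:count}, the number of options at each step does not depend on earlier choices.
Mixed-radix notation therefore gives a bijection from $[0:|\mathcal R|-1]$ to $\mathcal R$ that is efficient in both directions.
\end{remark}

\section{Construction of Optimal \texorpdfstring{$(t_r,t_c)$}{(tr,tc)}-Criss-Cross Deletion Correcting Codes Over Arbitrary Alphabets}\label{sec:array}

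We now store an element of $\mathcal R$ in an array, with each record inside its own line. Two things have to be arranged.
\begin{itemize}
\item \emph{Read the header, the profile and the intact tracks:} A constant number of cells suffices for this.
\item \emph{Repair the rest of the array:} The code $\mathcal R$ has already spent about $tW$ symbols on the deleted records, so only $t(n-W)$ further parity symbols are available.
They must restore the records of the survivors while the deleted records are still unknown.
\end{itemize}

Put $\rho=\lfloor\sqrt n\rfloor$ and $h=\lfloor n/2\rfloor$, and split $[1:n]$ into the halves $I_0=[1:h]$ and $I_1=[h+1:n]$.
For $\epsilon\in\{0,1\}$ and $s\in[1:2t]$, define
\[
B_{\epsilon,s}=\epsilon h+s\rho+[1:\rho],\qquad
F_{\epsilon,s}=\epsilon h+s\rho+t+[1:w],\qquad
F_\epsilon=\bigcup_{s=1}^{2t}F_{\epsilon,s},\qquad F=F_0\cup F_1 .
\]
The \emph{cuts} $\beta_1,\beta_2,\ldots$ are the elements of
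\[
[\rho-t-1:\rho-1]\ \cup\ \{h\}\ \cup\ \{\epsilon h+s\rho:\ \epsilon\in\{0,1\},\ s\in[1:2t+1]\}.
\]
Splitting $[1:n]$ after each cut divides the rows into intervals, and likewise the columns. These intervals are the zones.
Let $c_r$ be row $\rho-r$, for $r\in[0:t]$.
Attach to track $s$ the two zones of rows and the two zones of columns indexed by $B_{0,s}$ and $B_{1,s}$.
This is a zone system, and it does not depend on $w$.
By (\ref{eq:width}) we have $w\leq\rho-2t$, so $F_{\epsilon,s}\subseteq B_{\epsilon,s}\subseteq I_\epsilon$ and $|F_\epsilon|=W$.

\begin{definition}\label{def:rec}
For $\bm X\in\Sigma_q^{n\times n}$ and $i\in I_\epsilon$, the \emph{records} and \emph{co-records} of row $i$ and column $i$ are
\[
\Rec_i(\bm X)=\bm X_{i,F_\epsilon},\qquad \Rec_{n+i}(\bm X)=\bm X_{F_{1-\epsilon},i},\qquad
\Co_i(\bm X)=\bm X_{i,F_{1-\epsilon}},\qquad \Co_{n+i}(\bm X)=\bm X_{F_\epsilon,i}.
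\]
\end{definition}

The records of rows lie in the two \emph{diagonal} quadrants $I_\epsilon\times I_\epsilon$, and those of columns lie in the two \emph{off-diagonal} quadrants; see Figure~\ref{fig:layout}.
Hence the records occupy $2nW$ distinct cells.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.55cm,y=-0.55cm,font=\small]
\fill[blue!35] (0.8,0) rectangle (1.6,4);
\fill[blue!35] (4.8,4) rectangle (5.6,8);
\fill[red!35] (4,0.8) rectangle (8,1.6);
\fill[red!35] (0,4.8) rectangle (4,5.6);
\draw[thick] (0,0) rectangle (8,8);
\draw[dashed] (4,0)--(4,8);
\draw[dashed] (0,4)--(8,4);
\node at (1.2,-0.5) {$F_0$};
\node at (5.2,-0.5) {$F_1$};
\node at (-0.6,1.2) {$F_0$};
\node at (-0.6,5.2) {$F_1$};
\end{tikzpicture}
\caption{The records of rows form the vertical bands, and the records of columns form the horizontal bands. Each band consists of $2t$ separate strips, one for each track.}
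\label{fig:layout}
\end{figure}

\begin{definition}\label{def:marked}
Let $N_l=[(l-1)(t+1)+1:l(t+1)]$. An array $\bm X$ is \emph{marked} with a given header if the following conditions hold.
\begin{itemize}
\item The $l$-th header symbol fills the block $N_l\times N_l$.
\item For each cut $\beta_l$, each $i\in[\beta_l-t+1:\beta_l+t]$ and each $j\in N_l$, both $X_{i,j}$ and $X_{j,i}$ equal $0$ if $i\leq\beta_l$, and equal $1$ otherwise.
\end{itemize}
\end{definition}

This prescribes $O(1)$ cells. They are distinct, because the sets $N_l$ are disjoint and bounded while all cuts tend to infinity with $n$.
None of them has a coordinate in $F$, so none belongs to a record.

\begin{lemma}\label{lem:read}
Let $\bm Y$ be obtained from a marked array $\bm X$ by deleting a set $D$ of $t$ lines.
Then the header, the profile of $D$, and the intact tracks of the survivors can be read from $\bm Y$.
\end{lemma}

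\begin{proof}
Row $i$ of $\bm Y$ comes from a row of $\bm X$ in $[i:i+t]$, and similarly for columns.
With $j=\min N_l$, the entry $Y_{j,j}$ is therefore the $l$-th header symbol.

Suppose that $\delta$ of the first $\beta_l$ rows are deleted.
For $i\in[\beta_l-t+1:\beta_l]$, the entry $Y_{i,j}$ comes from a cell prescribed for the cut $\beta_l$, and it equals $1$ exactly when $i>\beta_l-\delta$.
So $\delta$ is the number of ones among these $t$ entries. The same applies to columns.
Together with the dimensions of $\bm Y$, these numbers give the profile.

The profile tells us the half to which each survivor belongs.
If track $s$ is intact, then no row or column indexed by $B_{0,s}\cup B_{1,s}$ is deleted, and the profile gives the positions of these lines in $\bm Y$.
Hence track $s$ of every survivor can be read.
\end{proof}

Next we define the parity checks, first for arrays over a prime field $\F_p$ with $p\mid q$.
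Choose pairwise disjoint sets $G_f$, $f\in F$, each of size $p^t$, such that $f\in G_f\subseteq I_\epsilon$ when $f\in F_\epsilon$.
Let $\mathcal S\subseteq\F_p^n$ be the span of their indicator vectors. It has dimension $2W$, and it has two properties that we need:
\begin{enumerate}
\item[(S1)] every nonzero vector in $\mathcal S$ has more than $t$ nonzero entries;
\item[(S2)] a vector in $\mathcal S$ that vanishes on $F_\epsilon$ vanishes on $I_\epsilon$.
\end{enumerate}
Let $\bm U$ be an $(n-2W)\times n$ matrix with kernel $\mathcal S$.
Identify $\F_p^W$ with $\F_{p^W}$, and fix an additive subgroup $H$ of order $p^t$.
Choose distinct $\alpha_1,\ldots,\alpha_{2n}\in\F_{p^W}$ such that $\{\alpha_i:i\in G_f\}$ and $\{\alpha_{n+i}:i\in G_f\}$ are cosets of $H$ for every $f\in F$.
All of these choices are possible by (\ref{eq:width}). Define
\[
\Phi(\bm X)=\left(\Gab(\bm U\bm X\bm U^T),\ \Big(\sum_{i=1}^{2n}\alpha_i^r\,\Co_i(\bm X)\Big)_{r\in[0:t-1]}\right).
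\]
This is a linear map to a space of dimension $t(n-2W)+tW=t(n-W)$.

For general $q$, identify $\Sigma_q$ with a product of prime fields, one for each prime factor of $q$ counted with multiplicity, and apply the above map in each component.
We obtain an additive map $\Phi:\Sigma_q^{n\times n}\to\Sigma_q^{t(n-W)}$.

\begin{lemma}\label{lem:erasure}
Let $\bm\Delta$ be an array that vanishes outside a set $D$ of $t$ lines and satisfies $\Phi(\bm\Delta)=\bm 0$.
Then $\Rec_i(\bm\Delta)=\bm 0$ for all $i\notin D$.
If also $\Rec_i(\bm\Delta)=\bm 0$ for all $i\in D$, then $\bm\Delta=\bm 0$.
\end{lemma}

\begin{proof}
It suffices to treat one component $\F_p$. We view arrays as elements of $\F_p^n\otimes\F_p^n$.
The matrix $\bm U\bm\Delta\bm U^T$ has rank at most $t$, so it is zero by Lemma~\ref{lem:gab}.
Let $\mathcal E_r$ and $\mathcal E_c$ be spanned by the unit vectors that index the rows and the columns in $D$, respectively. Then
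\[
\bm\Delta\in(\mathcal E_r\otimes\F_p^n+\F_p^n\otimes\mathcal E_c)\cap(\mathcal S\otimes\F_p^n+\F_p^n\otimes\mathcal S).
\]
By (S1), $\mathcal E_r\cap\mathcal S=\mathcal E_c\cap\mathcal S=\{\bm 0\}$.
Take a basis of the first factor that contains bases of $\mathcal E_r$ and $\mathcal S$, and a basis of the second that contains bases of $\mathcal E_c$ and $\mathcal S$.
In the product basis, both spaces above are coordinate subspaces, and their intersection is $\mathcal E_r\otimes\mathcal S+\mathcal S\otimes\mathcal E_c$.
In other words, $\bm\Delta=\sum_{i\in D}\bm\Delta_i$, where $\bm\Delta_i$ vanishes outside line $i$ and equals a vector of $\mathcal S$ on that line.

Consider an array whose only nonzero row is the indicator vector of some $G_f$.
Its nonzero columns are identical and lie in the same half, so they have the same co-record.
By Lemma~\ref{lem:coset}, the columns contribute zero to each sum in the second part of $\Phi$.
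The same holds with rows and columns exchanged.
By linearity, the second part of $\Phi(\bm\Delta)=\bm 0$ therefore reads
\[
\sum_{i\in D}\alpha_i^r\,\Co_i(\bm\Delta_i)=0,\qquad r\in[0:t-1].
\]
This is a Vandermonde system, so $\Co_i(\bm\Delta_i)=\bm 0$ for every $i\in D$.

By (S2), $\bm\Delta_i$ is now supported in a diagonal quadrant if line $i$ is a row, and in an off-diagonal quadrant if it is a column.
Hence $\bm\Delta_i$ vanishes on the record of every line other than $i$.
This proves the first claim, and shows that $\Rec_i(\bm\Delta)=\Rec_i(\bm\Delta_i)$ for $i\in D$.
If this record is zero as well, then $\bm\Delta_i=\bm 0$ by (S2).
\end{proof}

\begin{construction}\label{con:main}
Let $\mathcal C$ consist of the arrays $\bm X\in\Sigma_q^{n\times n}$ that satisfy the following constraints:
\begin{itemize}
\item $\bm X$ is marked with a header that, together with $\Rec_1(\bm X),\ldots,\Rec_{2n}(\bm X)$, forms an element of $\mathcal R$;
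\item $\Phi(\bm X)=\bm 0$.
\end{itemize}
\end{construction}

\begin{theorem}\label{thm:decode}
For all $t_r,t_c\geq 0$ with $t_r+t_c=t$, the code $\mathcal C$ is a $(t_r,t_c)$-criss-cross deletion correcting code with an efficient decoder.
\end{theorem}

\begin{proof}
Let $\bm Y$ be obtained from $\bm X\in\mathcal C$ by deleting the lines in $D$.
By Lemma~\ref{lem:read} and Theorem~\ref{thm:records}(a), we obtain the header and $D$.
So we know every entry of $\bm X$ outside the lines in $D$.

Solve a linear system to find any array $\bm X'$ that has these entries and satisfies $\Phi(\bm X')=\bm 0$. One exists, since $\bm X$ is a solution.
By Lemma~\ref{lem:erasure} applied to $\bm X'-\bm X$, each survivor has the same record in $\bm X'$ as in $\bm X$.
Theorem~\ref{thm:records}(b) now gives all records of $\bm X$.
Solve the system again with these records prescribed. By the second claim of Lemma~\ref{lem:erasure}, its only solution is $\bm X$.

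Both systems have $O(n)$ unknowns over each prime field. The other steps are efficient by Remark~\ref{rmk:time}.
\end{proof}

\begin{lemma}\label{lem:size}
We have $|\mathcal C|=\Omega(q^{n^2-tn}/n^t)$. There is a bijection from $[0:|\mathcal C|-1]$ to $\mathcal C$ that is efficient in both directions.
\end{lemma}

\begin{proof}
The last $t$ rows contain no cell prescribed in Definition~\ref{def:marked}. Their indices are not in $F$, so they meet no record of a column.
Call the $t(n-W)$ cells of these rows that lie outside their own records the \emph{parity cells}.
An array supported on the parity cells has all records zero.
By Lemma~\ref{lem:erasure}, $\Phi$ is injective on such arrays, and by counting it maps them bijectively onto $\Sigma_q^{t(n-W)}$.

To encode, choose an element of $\mathcal R$, write its records, and mark the array with its header.
Fill all remaining cells other than the parity cells arbitrarily.
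Exactly one choice of the parity cells then gives $\Phi(\bm X)=\bm 0$, and it is found by linear algebra.
Every codeword arises exactly once, and the choices can be read back from it. By Lemma~\ref{lem:count},
\[
|\mathcal C|=|\mathcal R|\cdot q^{\,n^2-2nW-t(n-W)-O(1)}=\Omega\big(q^{n^2-tn}/n^t\big).
\]
Efficiency follows from Remark~\ref{rmk:time}.
\end{proof}

Theorem~\ref{thm:lower}, Theorem~\ref{thm:decode} and Lemma~\ref{lem:size} together give our main result.

\begin{theorem}\label{thm:main}
Fix $q\geq 2$ and $t\geq 1$. For all sufficiently large $n$, there is a code $\mathcal C\subseteq\Sigma_q^{n\times n}$ of redundancy
\[
tn\log q+t\log n+O_{q,t}(1)
\]
that corrects $(t_r,t_c)$-criss-cross deletions for all $t_r,t_c\geq 0$ with $t_r+t_c=t$.
It can be constructed, encoded and decoded deterministically in time $O_{q,t}(n^c)$, where $c$ is an absolute constant.
For each such pair $(t_r,t_c)$, its redundancy is optimal up to the additive term $O_{q,t}(1)$.
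\end{theorem}

Taking $t_c=0$ and treating each row as one symbol gives a statement about ordinary deletion codes.

\begin{corollary}
For fixed $q\geq 2$ and $t\geq 1$, and $Q=q^n$, the largest $t$-deletion correcting code of length $n$ over an alphabet of size $Q$ has $\Theta_{q,t}(Q^{n-t}/n^t)$ codewords.
\end{corollary}

\begin{remark}
By \cite[Lemma 3]{Stylianou}, restated in \cite[Lemma 2]{SunGe}, a code corrects $t_r$ row deletions and $t_c$ column deletions if and only if it corrects any $t_r$ row insertions and deletions together with any $t_c$ column insertions and deletions.
The redundancy in Theorem~\ref{thm:main} is therefore optimal for these errors too.
\end{remark}

\section{Conclusion}\label{sec:concl}

We have shown that the sphere-packing bound for $(t_r,t_c)$-criss-cross deletions is attained, up to an additive constant, for all fixed $q$, $t_r$ and $t_c$, by codes with polynomial-time encoders and decoders.
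The additive constant and the threshold on $n$ in our construction are large, and we have not tried to optimize them.

We leave two questions open.
\begin{itemize}
\item Is Theorem~\ref{thm:lower} tight up to $o(1)$ for every $(t_r,t_c)$, as it is for $(1,1)$ \cite{LiSunGe}?
Tuning our parameters will not show this, since the checksum (\ref{eq:names}) alone spends $t$ field elements on an unordered set of $t$ names.
\item Can optimal redundancy be combined with $O(n^2)$-time encoding and decoding for every $(t_r,t_c)$?
\end{itemize}

\end{document}
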